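\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\cnx}{div}
\newcommand{\xR}{\mathbf R}
\newcommand{\xZ}{\mathbf Z}
\newcommand{\xN}{\mathbf N}
\newcommand{\xT}{\mathbf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Oscillating test functions, and regularity\\ of three-dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alazard and M\'etivier proved that a three-dimensional diamond gravity wave of class $H^{12}$ is $C^\infty$ if it satisfies a diophantine condition. We give a short self-contained proof, with the same regularity threshold, the same range of exponents and no smallness assumption. It uses neither paradifferential nor pseudo-differential calculus. The high frequency part of the wave almost solves the linearized system, and its Fourier coefficients are estimated one at a time with explicit test functions. We also prove the quadratic estimate for the coefficients of the diophantine condition, which was stated without proof.
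\end{abstract}

\tableofcontents

\section{Introduction}

Must a travelling water wave with finitely many derivatives be smooth? We consider this question for diamond waves on deep water, which are periodic in both horizontal directions and symmetric about the direction of propagation $Ox_1$. The elevation $\sigma$ and the trace $\psi$ of the velocity potential solve
\begin{equation}\label{sys}
F(\sigma,\psi):=\begin{pmatrix}
G(\sigma)\psi-\partial_1\sigma\\[1mm]
\mu\sigma+\partial_1\psi+\dfrac12|\nabla\psi|^2-\dfrac{(\nabla\sigma\cdot\nabla\psi+\partial_1\sigma)^2}{2(1+|\nabla\sigma|^2)}
\end{pmatrix}=0,
\end{equation}
where $\mu>0$ and $G(\sigma)$ is the Dirichlet to Neumann operator.

The answer is positive for two-dimensional waves (Lewy \cite{Le}) and in the presence of surface tension (Craig and Matei \cite{CM}). Both problems are elliptic. System \eqref{sys} is not: at rest, the determinant $\mu|\xi|-\xi_1^2$ of its symbol vanishes on an unbounded curve. Iooss and Plotnikov \cite{IP} overcame the resulting small divisors and constructed diamond waves of finite smoothness. Alazard and M\'etivier \cite{AM} then showed that every $H^{12}$ diamond wave satisfying a diophantine condition is $C^\infty$. Their proof, the only one we know of, paralinearizes $G(\sigma)$, changes variables by paracomposition, and conjugates the equation to one with constant coefficients by an anisotropic symbolic calculus.

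We prove their theorem without these three tools. The argument rests on two observations.

First, the high frequency part of a solution $U=(\sigma,\psi)$ solves the \emph{ordinary} linearized system, up to a quadratic error and a term of low frequency (Lemma~\ref{tail}). This follows in a few lines from the smoothness of $F$ and its invariance under translations.

Second, there is no need to conjugate the linearized operator $L$. For each large frequency $k$ we exhibit one function whose image under $L$ is a fixed multiple of $e^{ik\cdot\theta}$, up to a small relative error, in suitable coordinates $\theta$ (Proposition~\ref{test}). Testing the equation against it bounds one Fourier coefficient. This linear analysis is done once, using only $U\in H^{12}$, and each application of it gains a fixed amount of regularity.

Several ingredients are borrowed. The good unknown is due to Alinhac \cite{Al} and, for water waves, to Lannes \cite{La}. The positivity of the Taylor coefficient is proved as in Wu \cite{Wu}. The change of variables is essentially that of \cite{IP}, extended to large waves in \cite{AM}, and our transport equations are a dual form of the descent method of these papers. The expansion of $G(\sigma)$ is classical for smooth surfaces (see \cite{SU}). Comparing a solution with its smoothed version is the idea behind Bony's paralinearization \cite{Bo} and the regularity theorems for invariant tori \cite{Sa,GL}. Deducing regularity from equivariance goes back at least to \cite{EM}. No result of these papers is assumed below. We use only the Lax--Milgram lemma, Hardy's inequality, Schauder estimates, Hopf's lemma and the product rules in Sobolev spaces.

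\section{Main results}

\subsection{The equations}

Fix $\ell>0$ and set $\xT^2_\ell=(\xR/2\pi\xZ)\times(\xR/2\pi\ell\xZ)$. Let $\phi$ be harmonic in $\Omega=\{(x,y)\in\xT^2_\ell\times\xR: y<\sigma(x)\}$, with trace $\psi$ and with $\nabla_{x,y}\phi\to0$ as $y\to-\infty$. Then
$$G(\sigma)\psi=(\partial_y\phi-\nabla\sigma\cdot\nabla\phi)|_{y=\sigma}.$$
Put $\Phi=x_1+\phi$ and $\Psi=x_1+\psi$. For a solution of \eqref{sys}, the velocity $\nabla_{x,y}\Phi$ on the surface is $(V,\fb)$, where
$$\fb=\frac{\nabla\sigma\cdot\nabla\Psi}{1+|\nabla\sigma|^2},\qquad V=\nabla\Psi-\fb\nabla\sigma .$$
If $q$ denotes its length, then
\begin{equation}\label{ident}
\fb=V\cdot\nabla\sigma,\qquad q^2=V\cdot\nabla\Psi=1-2\mu\sigma .
\end{equation}
The Taylor coefficient is $\fa=\mu+V\cdot\nabla\fb$.

\subsection{Regularity of diamond waves}

\begin{defi}
The set $D^{12}$ of diamond waves consists of the triples $\omega=(\mu,\sigma,\psi)$ such that $\mu>0$, $U=(\sigma,\psi)\in H^{12}(\xT^2_\ell)$ solves \eqref{sys}, $\sigma$ is even in $x_1$ and in $x_2$, $\psi$ is odd in $x_1$ and even in $x_2$, and $V_1$ does not vanish.
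\end{defi}

The following is Theorem 2.5 of \cite{AM}.

\begin{theo}\label{main}
The real-valued functions $\nu,\kappa_0,\kappa_1$ defined on $D^{12}$ by \eqref{nu}, \eqref{kappa0} and \eqref{kappa1} have the following properties.

i) Let $\omega\in D^{12}$. Suppose that, for some $\delta\in[0,1[$ and $N_0\ge1$,
\begin{equation}\label{dio}
\Big|k_2-\Big(\nu(\omega)k_1^2+\kappa_0(\omega)+\frac{\kappa_1(\omega)}{k_1^2}\Big)\Big|\ge\frac1{k_1^{2+\delta}}
\quad\text{for all }k\in\xN^2,\ k_1\ge N_0 .
\end{equation}
Then $(\sigma,\psi)\in C^\infty$.

ii) One has $\nu>0$, and there is a non-decreasing function $C$ such that
$$\Big|\nu(\omega)-\frac\ell\mu\Big|+\sum_{j=0,1}|\kappa_j(\omega)-\kappa_j(\mu,0,0)|
\le C\Big(\|U\|_{H^{12}}+\mu+\frac1\mu\Big)\|U\|_{H^{12}}^2 .$$
\end{theo}

\begin{rema}
In \cite{AM}, ii) is printed with $1/\mu$ in place of $\ell/\mu$. This is a slip of normalization: in \S5.8 there, $\nu$ is multiplied by $\ell$ to make $k_2$ an integer, so that its value at rest is $\ell/\mu$.
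\end{rema}

\subsection{The small divisor condition}

The theorem of \cite{AM} is phrased as the mere existence of three functions. With either normalization, this could be achieved vacuously: take $\kappa_0=\kappa_1=0$ and, for $U\ne0$, a rational $\nu$ very close to the value at rest, so that \eqref{dio} fails. It therefore matters that the coefficients be the true ones. Ours are fixed by three periodicity conditions, as in \cite[\S5.4, \S5.10]{AM}. Instead of comparing formulas term by term, we show that \eqref{dio} is forced by the linearized operator
$$L=G(\sigma)+\cnx\big(\fa^{-1}V\,V\cdot\nabla\ \cdot\ \big).$$

\begin{prop}\label{converse}
Let $\omega\in D^{12}$. Suppose that, for some $\rho<3/2$,
$$\|f\|_{L^2}\le C\big(\|Lf\|_{H^\rho}+\|f\|_{H^{-1}}\big)$$
for all $f\in H^6$ which are odd in $x_1$ and even in $x_2$. Then \eqref{dio} holds for some $\delta<1$ and some $N_0$.
\end{prop}

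In \cite{AM} the diophantine condition serves precisely to obtain an estimate with such a loss, namely $\rho=1+\delta/2$. Proposition~\ref{converse} is not used in the proof of Theorem~\ref{main}.

\subsection{Notations}

We write $\|\cdot\|_s$ for the $H^s$ norm and $(\cdot,\cdot)$ for the $L^2$ product. On $\xT^2_\ell$, the operators $\Pi_{\le R}$, $\Pi_{>R}$ and $\Delta_N$ are the Fourier projections on $|n|\le R$, $|n|>R$ and $N\le|n|\le2N$.

On $\xT^2=(\xR/2\pi\xZ)^2$ we set $e_k=e^{ik\cdot\theta}$ and $D=-i\nabla$. The mean of $f$ is $\av f$, and its mean in the first variable is $\av f_1$. The multiplier $D_j^{-1}$ has symbol $1/k_j$ for $k_j\neq0$, and $0$ for $k_j=0$.

A $C^3$ diffeomorphism of class $H^r$ between two-dimensional tori, with $r\ge3$ an integer, has an inverse of class $H^r$ and acts boundedly on $H^j$ for $0\le j\le r$. This follows by induction from the chain rule, and the bounds depend only on its $H^r$ norm and on a lower bound for its Jacobian.

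\section{Linearization}

\begin{lemm}\label{lin}
The map $F$ is $C^\infty$ from $H^3\times H^3$ to $H^{-1/2}\times H^{-1/2}$ and commutes with translations. At a wave $U$, for $\dot U=(\eta,\zeta)$,
\begin{equation}\label{linsys}
F'(U)\dot U=\big(G(\sigma)u-\cnx(V\eta),\ \fa\eta+V\cdot\nabla u\big),\qquad u=\zeta-\fb\eta .
\end{equation}
\end{lemm}

\begin{proof}
We have $(G(\sigma)\psi,f)=\int_\Omega\nabla_{x,y}\phi\cdot\nabla_{x,y}f$ for any real $f$ of finite energy. In the variables $(x,z)$, $z=y-\sigma(x)$, this is a coercive form whose coefficients are polynomials in $\nabla\sigma\in L^\infty$. By the Lax--Milgram lemma and the smoothness of operator inversion, $\sigma\mapsto G(\sigma)$ is smooth from $H^3$ to $\mathcal L(H^{1/2},H^{-1/2})$. The second component of $F$ is smooth because $H^2$ is an algebra.

Now take $f$ harmonic with a fixed smooth trace, and vary $\sigma$ in the direction $\eta$. The variations of $\phi$ and $f$ in the variables $(x,z)$ have zero trace, so they do not contribute. Hence the derivative of $(G(\sigma)\psi,f)$ is the integral over $\Omega$ of
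\begin{multline*}
-\nabla\eta\cdot(\phi_y\nabla f+f_y\nabla\phi)\\
=\partial_y(\eta\nabla\phi\cdot\nabla f)-\cnx(\eta f_y\nabla\phi)-\nabla_{x,y}(\eta\phi_y)\cdot\nabla_{x,y}f ,
\end{multline*}
where we used $\Delta_{x,y}\phi=0$. By the divergence theorem, the derivative of $G(\sigma)\psi$ is $-\cnx(\eta\nabla\phi|_{y=\sigma})-G(\sigma)(\fb\eta)$. This gives the first component of \eqref{linsys}. The second is $\mu\eta+V\cdot\nabla\zeta-\fb V\cdot\nabla\eta$, by direct differentiation.
\end{proof}

The next lemma is the whole nonlinear part of the proof.

\begin{lemm}\label{tail}
Let $U\in H^s$ be a wave, $s\ge12$, and set $g=F'(U)\Pi_{>\lambda}U$. For every $n\in\xN$, and for $R\ge\lambda$ large,
$$\|g\|_{-1/2}\lesssim\lambda^{1/2-s},\qquad \|\Pi_{>R}\,g\|_{-1/2}\lesssim\lambda^{6-2s}+(\lambda/R)^n .$$
\end{lemm}

\begin{proof}
The first bound holds because \eqref{linsys} maps $H^{1/2}$ to $H^{-1/2}$. Let $U_\lambda=\Pi_{\le\lambda}U$. Since $F(U)=0$ and $\|U-U_\lambda\|_3\lesssim\lambda^{3-s}$, Taylor's formula gives
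$$g=-F(U_\lambda)+O(\lambda^{6-2s})\quad\text{in }H^{-1/2}.$$
Differentiate the identity $F(U_\lambda)(\cdot+h)=F(U_\lambda(\cdot+h))$ at $h=0$. This expresses $\partial^\alpha F(U_\lambda)$ as a sum of terms
$$F^{(j)}(U_\lambda)[\partial^{\alpha_1}U_\lambda,\dots,\partial^{\alpha_j}U_\lambda],\qquad \alpha_1+\dots+\alpha_j=\alpha .$$
Each $F^{(j)}$ is bounded near $U$, and $\|\partial^\beta U_\lambda\|_3\le\lambda^{|\beta|}\|U\|_3$. Therefore $\|F(U_\lambda)\|_{n-1/2}\lesssim\lambda^n$, and the second bound follows.
\end{proof}

\section{The Dirichlet to Neumann operator on oscillating data}

Let $\sigma\in H^{12}$, and let $X\colon\xT^2\to\xT^2_\ell$ be an orientation preserving diffeomorphism of class $H^{10}$. An operator $T$ on $\xT^2_\ell$ is transported to
$$\widetilde Tf=(\det X')\,\big(T(f\circ X^{-1})\big)\circ X ,$$
which preserves $L^2$ pairings. We write $\widetilde G$ for the transport of $G(\sigma)$, and set $m=|\partial_1(X,\sigma\circ X)|$.

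\begin{prop}\label{wkb}
There are differential operators $G_j(\xi)$ on $\xT^2$, $j=0,1,2$, of order $\le j$ and with coefficients in $H^{9-j}$, which are smooth and homogeneous of degree $1-j$ in $\xi\in\xR^2\setminus0$, such that
$$\Big\|e_{-k}\widetilde G(e_kc)-\sum_{j=0}^2G_j(k)c\Big\|_2\lesssim|k|^{-2}\|c\|_6\qquad(k\in\xZ^2\setminus0).$$
Moreover $G_0=p(\theta,\xi)$ with $p(\theta,0,1)=m$, and $G_1=\nabla_\xi p\cdot D+p_0(\theta,\xi)$ for some function $p_0$.
\end{prop}

\begin{proof}
Parametrize $\Omega$ by $\Theta(\theta,z)=(X(\theta),z+\sigma(X(\theta)))$, $z<0$. Laplace's equation becomes $\cnx(A\nabla v)=0$, and $\widetilde G$ is the flux $(A\nabla v)_3$ at $z=0$, where
$$A=(\det\Theta')\,({}^t\Theta'\,\Theta')^{-1}=\begin{pmatrix}A'&B\\{}^tB&A_3\end{pmatrix}\in H^9(\xT^2)$$
is positive definite and independent of $z$. Set $\nabla_\xi^{\sharp}=(\nabla_\theta+i\xi,\partial_z)$ and write
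$$P_\xi=\nabla^\sharp_\xi\cdot A\nabla^\sharp_\xi=P^0+P^1+P^2,$$
where $P^j$ is homogeneous of degree $2-j$ in $(\xi,\partial_z)$ and of order $\le j$ in $\theta$.

\smallskip
\noindent\textsc{Step 1: An approximate solution.} Let
$$p=\big(A_3\,A'\xi\cdot\xi-(B\cdot\xi)^2\big)^{1/2}\gtrsim|\xi|,\qquad \tau=(p-iB\cdot\xi)/A_3 .$$
Note that $p(\theta,0,1)^2=(\det A)(A^{-1})_{11}=|\partial_1\Theta|^2=m^2$. For a polynomial $Q(z)$,
$$P^0(Qe^{\tau z})=(A_3Q''+2pQ')e^{\tau z},$$
and $Q\mapsto A_3Q''+2pQ'$ is a bijection from the polynomials vanishing at $0$ onto all polynomials. So there are unique $w_1,w_2$ of the form $Qe^{\tau z}$, with $Q(0)=0$, such that
$$w_0=ce^{\tau z},\qquad P^0w_1=-P^1w_0,\qquad P^0w_2=-P^1w_1-P^2w_0 .$$
By homogeneity, $w_j$ is $|\xi|^{-j}e^{\tau z}$ times a polynomial in $|\xi|z$. Its coefficients are differential operators of order $\le j$ applied to $c$, and they depend smoothly on $\xi/|\xi|$ and on the derivatives of $A$ of order $\le j$.

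The flux of $w_0+w_1+w_2$ at $z=0$ is $\sum G_j(\xi)c$, with
$$G_0c=pc,\qquad G_1c=B\cdot\nabla c+A_3\partial_zw_1|_{z=0},\qquad G_2c=A_3\partial_zw_2|_{z=0}.$$
The gradient of $c$ enters $P^1w_0$ through $2(\tau B+iA'\xi)\cdot\nabla c\,e^{\tau z}$. Thus the first order part of $G_1$ is $\big(B-A_3(\tau B+iA'\xi)/p\big)\cdot\nabla=\nabla_\xi p\cdot D$.

\smallskip
\noindent\textsc{Step 2: The error.} Take $\xi=k$ and $\|c\|_6=1$, and let $|\cdot|_r$ be the norm of $L^2(]-\infty,0[;H^r)$. The residual
$$R=P_k(w_0+w_1+w_2)=P^1w_2+P^2w_1+P^2w_2$$
satisfies $\|R(\cdot,z)\|_2\lesssim|k|^{-1}e^{\eps|k|z}$ for some $\eps>0$. Hence
$$|R|_2\lesssim|k|^{-3/2},\qquad|zR|_2\lesssim|k|^{-5/2}.$$
Write the harmonic extension of $e_kc$ as $e_k(w_0+w_1+w_2+w)$. Then $P_kw=-R$ and $w|_{z=0}=0$.

If $v$ has finite energy and zero trace, and $P_kv=f+\nabla^\sharp_k\cdot H$, then multiplying by $\bar v$ and using Hardy's inequality $|v/z|_0\le2|\partial_zv|_0$ gives
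$$|\nabla^\sharp_kv|_0\lesssim|zf|_0+|H|_0 .$$
Apply this successively to $v=\partial_\theta^\alpha w$, $|\alpha|\le3$, as is justified by difference quotients, and put the commutators with $A$ into $H$. When $|\alpha|=3$, write one of the derivatives falling on $R$ as $(\partial_j+ik_j)-ik_j$. We obtain
$$|\nabla^\sharp_kw|_2\lesssim|k|^{-5/2},\qquad|\nabla^\sharp_kw|_3\lesssim|R|_2+|k|\,|zR|_2\lesssim|k|^{-3/2}.$$
The flux $\Xi=(A\nabla^\sharp_kw)_3$ therefore satisfies $|\Xi|_2\lesssim|k|^{-5/2}$, and the equation gives $|\partial_z\Xi|_2\lesssim|k|^{-3/2}$. Finally $\|\Xi|_{z=0}\|_2^2\le2|\Xi|_2|\partial_z\Xi|_2\lesssim|k|^{-4}$.
\end{proof}

\section{Regularity of diamond waves}

Fix $\omega\in D^{12}$ with $\|U\|_{12}+\mu+1/\mu\le M$. We have $V,\fb\in H^{11}$ and $\fa\in H^{10}$. In \S\ref{s:taylor}--\S\ref{s:coef} all bounds depend only on $M$.

\subsection{The Taylor sign condition}\label{s:taylor}

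\begin{lemm}\label{pos}
One has $V_1>0$, and $\fa$ and $q$ are bounded below by a positive constant depending only on $M$.
\end{lemm}

\begin{proof}
On the line $x_2=0$ we have $V_1=\partial_1\Psi/(1+(\partial_1\sigma)^2)$, and $\partial_1\Psi$ has mean $1$. Hence $V_1>0$. The solutions of \eqref{sys} with $\|U\|_{12}+\mu+1/\mu\le M$ and $V_1\ge0$ form a compact subset of $\xR\times H^{11}$. So it suffices to show that $\fa>0$ and $q>0$ for each of them. By Schauder estimates, $\Phi\in C^3(\overline\Omega)$.

The pressure $P=\frac12-\mu y-\frac12|\nabla_{x,y}\Phi|^2$ is superharmonic, vanishes on the surface, and is positive at great depth. Hopf's lemma gives $\partial_yP<0$ on the surface, where $-\partial_yP=\fa$ by the chain rule.

Suppose that $q(x_0)=0$. Then $V(x_0)=0$, and by \eqref{ident} $\sigma$ is maximal at $x_0$. Thus $\fb=V\cdot\nabla\sigma$ vanishes to second order at $x_0$, and $\partial_y\partial_1\Phi=\partial_1\fb=0$ at the corresponding point of the surface. But $\partial_1\Phi$ is harmonic, is non-negative on the surface, tends to $1$ at great depth, and vanishes at that point. This contradicts Hopf's lemma.
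\end{proof}

\subsection{Change of variables}

\begin{prop}\label{coord}
There are $\nu>0$ and a diffeomorphism $X\colon\xT^2\to\xT^2_\ell$ of class $H^{10}$, commuting with the reflections in both axes, such that $m\in H^{10}$, $V\cdot\nabla$ is an $H^{10}$ multiple of $\partial/\partial\theta_1$, and
\begin{equation}\label{Ltilde}
\widetilde L=\widetilde G-\nu D_1mD_1 .
\end{equation}
\end{prop}

\begin{proof}
Let $W=V/q^2$, and define $Y(t)$, $t\in\xR^2$, by
$$\partial_1Y=W(Y),\qquad Y(0,t_2)=(0,\ell t_2).$$
Since $W_1$ is bounded below, each orbit crosses each line $x_1=\text{const}$ exactly once, transversally. So $Y$ is a $C^9$ diffeomorphism of $\xR^2$. It commutes with both reflections, because $W_1$ is even and $W_2$ is odd in each variable.

The function $\psi$ vanishes on $x_1=0$ and on $x_1=\pi$, and $W\cdot\nabla\Psi=1$. Hence $\Psi(Y)=t_1$ and $Y_1(\pi,t_2)=\pi$. By symmetry $Y(\pi,t_2)=Y(-\pi,t_2)+(2\pi,0)$, so $Y$ induces a diffeomorphism $\xT^2\to\xT^2_\ell$. Its Jacobian $J$ satisfies
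\begin{equation}\label{J}
J=\frac{\ell}{\partial_1\Psi(0,\ell t_2)}\exp\int_0^{t_1}(\cnx W)\circ Y\,dt_1,\qquad
\partial_2Y=J\,(-\partial_2\Psi,\partial_1\Psi)\circ Y ,
\end{equation}
by Liouville's formula and by $\partial_2(\Psi\circ Y)=0$. Starting from $Y\in H^9$, these formulas give $Y\in H^{10}$ and then $\log J\in H^{10}$.

Regard $\fa$ and $q$ as functions of $t$, and set
\begin{equation}\label{nu}
\Gamma=\Big(\frac{\fa}{Jq^5}\Big)^{1/2},\qquad \nu=\big\langle\av\Gamma_1^{-2}\big\rangle ,
\end{equation}
$$\theta_1=\int_0^{t_1}\frac{\Gamma}{\av\Gamma_1}\,dt_1,\qquad\theta_2=\frac1\nu\int_0^{t_2}\av\Gamma_1^{-2}\,dt_2 .$$
Then $t\mapsto\theta$ is an $H^{10}$ diffeomorphism of $\xT^2$ commuting with the reflections. Define $X(\theta)=Y(t)$. Writing $\theta_j'=\partial\theta_j/\partial t_j$, we have
$$V\cdot\nabla=q^2\theta_1'\,\partial_{\theta_1},\qquad m=\frac1{q\theta_1'},\qquad dx=\frac{J\,d\theta}{\theta_1'\theta_2'} .$$
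It follows that $\fa^{-1}|V\cdot\nabla f|^2dx$ is the product of $m|\partial_{\theta_1}f|^2d\theta$ by the factor $(\theta_1')^2/(\Gamma^2\theta_2')=\nu$. This is \eqref{Ltilde}.
\end{proof}

\subsection{The coefficients $\kappa_0$ and $\kappa_1$}\label{s:coef}

For a function $\varphi\in H^9(\xT^2)$ to be chosen, introduce the differential operators
$$\cM(\xi)=\frac{e^{-\varphi}}m\Big(\sum_{j=0}^2G_j(\xi)-\nu(D_1+\xi_1)m(D_1+\xi_1)\Big)e^\varphi .$$
By Proposition~\ref{wkb}, for $c$ bounded in $H^6$,
\begin{equation}\label{LM}
\widetilde L(e^\varphi c\,e_k)=me^\varphi e_k\big(\cM(k)c+O(|k|^{-2})\big),
\end{equation}
where the error is measured in $H^2$.

We shall use two symmetries. The reflection $\theta_1\mapsto-\theta_1$ changes $P_\xi$ into $P_{(-\xi_1,\xi_2)}$, and the map $f\mapsto\overline{f(-\theta)}$ commutes with $P_\xi$. By the uniqueness of the $w_j$, the same holds for each $G_j(\xi)$. The fixed points of the second map are the functions with real Fourier coefficients. They form a real algebra which contains $m$ and is stable under $D_j$, $D_j^{-1}$ and $\av\cdot_1$. All functions in this paragraph belong to it, so \emph{their means are real}.

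Write $p(\theta,\xi_1,1)/m=1+p_1\xi_1+p_2\xi_1^2+\cdots$, and set
$$\alpha=p_1-\nu D_1\log m\in H^9,\qquad\beta=\frac{p_2}\nu+\frac{p_0(\theta,0,1)}m+\frac{\alpha^2}{4\nu}\in H^8 .$$
Then $\alpha$ is odd and $\beta$ is even in $\theta_1$. Define
\begin{equation}\label{kappa0}
\kappa_0=-\av\beta,\qquad\varphi=\frac1{2\nu}D_1^{-1}\alpha-D_2^{-1}\av\beta_1 .
\end{equation}
Thus $\varphi\in H^9$ is even in $\theta_1$, and $2\nu D_1\varphi=\alpha$.

\begin{lemm}\label{formal}
There are $\kappa_1\in\xR$ and functions $c_1,c_2,c_3$, with $c_j,D_1c_j\in H^6$, such that, as $h\to0$,
$$\|\cM(\xi_h)c^h\|_2\lesssim|h|^3,$$
where $\xi_h=(h^{-1},\nu h^{-2}+\kappa_0+\kappa_1h^2)$ and $c^h=1+hc_1+h^2c_2+h^3c_3$.
\end{lemm}

\begin{proof}
By homogeneity, $G_j(\xi_h)=h^{2j-2}G_j(h,\nu+\kappa_0h^2+\kappa_1h^4)$, which we expand by Taylor's formula. Conjugation by $e^\varphi$ replaces $D$ by $D+D\varphi$. In $\cM(\xi_h)$ the terms in $h^{-2}$ cancel. The coefficient of $h^{-1}$ is $\alpha-2\nu(D_1+D_1\varphi)=-2\nu D_1$. The coefficient of $h^0$ is
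\begin{align*}
\cM_0&=\kappa_0+\frac{p_2}\nu+\frac{p_0(\theta,0,1)}m+D_2+D_2\varphi+\alpha(D_1+D_1\varphi)-\nu(D_1+D_1\varphi)^2\\
&=D_2-\nu D_1^2+\beta_0,\qquad\beta_0=\kappa_0+\beta+D_2\varphi-\tfrac12D_1\alpha\in H^8 ,
\end{align*}
and \eqref{kappa0} ensures that $\av{\beta_0}_1=0$. Altogether,
$$\cM(\xi_h)=-2\nu h^{-1}D_1+\cM_0+h\cM_1+h^2(\cM_2+\kappa_1)+O(h^3).$$
For $j=1,2$, the operator $\cM_j$ has order $\le j$, has coefficients in $H^{9-j}$, and does not depend on $\kappa_1$. The remainder has order $\le2$, and its coefficients are $O(h^3)$ in $H^7$. The reflection in $\theta_1$ changes $h$ into $-h$. Hence $\cM_0$ and $\cM_2$ preserve parity in $\theta_1$, while $\cM_1$ reverses it.

It remains to solve
\begin{align*}
2\nu D_1c_1&=\beta_0,\\
2\nu D_1c_2&=\cM_0c_1+\cM_11,\\
2\nu D_1c_3&=\cM_0c_2+\cM_1c_1+\cM_21+\kappa_1 .
\end{align*}
Each equation has a periodic solution if and only if its right-hand side has zero mean in $\theta_1$. The first is solved by $c_1=D_1^{-1}\beta_0/(2\nu)$, which is odd, and $c_1,D_1c_1\in H^8$. The right-hand side of the second is then odd and lies in $H^7$. Applying $D_1^{-1}/(2\nu)$ to it gives a solution $c_2'$ with $c_2',D_1c_2'\in H^7$, to which we may add any function $C(\theta_2)$. Note that $\av{\cM_0C}_1=D_2C$. So we set
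\begin{equation}\label{kappa1}
E=\cM_0c_2'+\cM_1c_1+\cM_21\in H^6,\qquad\kappa_1=-\av E,
\end{equation}
and $c_2=c_2'-D_2^{-1}\av E_1\in H^7$. The right-hand side of the third equation now lies in $H^6$ and has zero mean in $\theta_1$. This yields $c_3$.
\end{proof}

\subsection{The test functions}

Let $\mathcal C=\{k\in\xZ^2:k_2\ge-|k|/2\}$. We call a large $k\in\mathcal C$ \emph{resonant} if $|k_2-\nu k_1^2|\le|k|^{1/2}$. In that case $k_2>0$ and $|k|\sim\nu k_1^2$, and we put
$$h=1/k_1,\qquad d_k=k_2-(\nu k_1^2+\kappa_0+\kappa_1k_1^{-2}),\qquad\text{so that }k=\xi_h+(0,d_k).$$
On the segment $[\xi_h,k]$ we have $|\xi|\approx h^{-2}$ and $\xi_1/\xi_2=O(h)$. Consequently $\partial_{\xi_2}\cM=\partial_{\xi_2}p/m+O(h^2)=1+O(h)$ there, as an operator from $H^4$ to $H^2$. Integrating along the segment, and using \eqref{LM} and Lemma~\ref{formal}, we find
\begin{equation}\label{res}
\widetilde L(e^\varphi c^he_k)=me^\varphi e_k\big(d_k+O(|hd_k|+|h|^3)\big),
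\end{equation}
with the error in $H^2$.

In the rest of this section we assume \eqref{dio}, and we set $\gamma=(1-\delta)/2\in\,]0,1/2]$.

\begin{prop}\label{test}
For every large $k\in\mathcal C$ there is a function $b_k$ such that
$$\widetilde L(b_ke_k)=me^\varphi(1+r_k)e_k,$$
with
$$\|r_k\|_2\lesssim|k|^{-\gamma},\qquad\|b_k\|_6+\|(D_1+k_1)b_k\|_6\lesssim|k|^{2-\gamma}.$$
\end{prop}

\begin{proof}
If $k$ is resonant, take $b_k=e^\varphi c^h/d_k$. Since $|d_k|\ge|h|^{2+\delta}$, \eqref{res} gives $\|r_k\|_2\lesssim|h|^{1-\delta}\approx|k|^{-\gamma}$. The two $H^6$ norms are $O(|h|^{-3-\delta})=O(|k|^{2-\gamma})$.

Otherwise $d=k_2-\nu k_1^2$ satisfies $|d|>|k|^{1/2}$, and we take $b_k=e^\varphi/d$. On $\mathcal C$, homogeneity and Taylor's formula give $p(\cdot,k)/m=k_2+p_1k_1+O(k_1^2/|k|)$. Since $\nu(2D_1\varphi+D_1\log m)=p_1$, we get, in $H^2$,
$$\cM(k)1=\frac{p(\cdot,k)}m-\nu k_1^2-p_1k_1+O(1)=d+O\Big(1+\frac{k_1^2}{|k|}\Big)=d+O\Big(1+\frac{|d|}{|k|}\Big).$$
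By \eqref{LM}, $\|r_k\|_2\lesssim|k|^{-1/2}$. The two $H^6$ norms are $O(|k|^{1/2})$.
\end{proof}

\subsection{The linear estimate}

Let $\chi=X^{-1}$. Frequencies in the variables $x$ and $\theta$ are comparable in the following sense.

\begin{lemm}\label{phase}
There is $K\ge1$ such that, if $k\in\xZ^2$ and $n\in\xZ\times\ell^{-1}\xZ$ are not both zero and satisfy $|k|\ge K|n|$ or $|n|\ge K|k|$, then
$$\Big|\int_{\xT^2_\ell}b\,e^{i(k\cdot\chi(x)-n\cdot x)}dx\Big|\lesssim(|k|+|n|)^{-6}\|b\|_6 .$$
\end{lemm}

\begin{proof}
Let $S$ be the phase and $R=|k|+|n|$. For $K$ large we have $|\nabla S|\gtrsim R$, so $Z=R\nabla S/|\nabla S|^2$ is bounded in $H^9$. Integrate by parts six times, using $e^{iS}=(iR)^{-1}Z\cdot\nabla e^{iS}$.
\end{proof}

\begin{prop}\label{linest}
Let $\dot U\in H^3$ be real and $g=F'(U)\dot U$. With $K_0=2K^2$, we have for $N$ large
$$\|\Delta_N\dot U\|_0\lesssim N^{-\gamma}\cN,\qquad
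\cN=\|\dot U\|_0+N^{-1/2}\|g\|_{-1/2}+N^{9/2}\|\Pi_{>N/K_0}\,g\|_{-1/2}.$$
\end{prop}

\begin{proof}
We use the notation of \eqref{linsys}. Let
$$\cA=\{\xi\in\xR^2:N/K\le|\xi|\le2KN\},\qquad\cA^+=\cA\cap\{\xi_2\ge0\}.$$

\noindent\textsc{Step 1: Testing the equation.} Eliminating $\eta$ gives $Lu=g_1+\cnx(\fa^{-1}g_2V)$. Since $L$ is symmetric,
$$(u,Lf)=(g_1,f)-(g_2,\fa^{-1}V\cdot\nabla f).$$
Let $k\in\xZ^2$ be within $N/(2K)$ of $\cA^+$. Then $k\in\mathcal C$ and $N/(2K)\le|k|\le3KN$. Take $f_k=(b_ke_k)\circ\chi$. By Propositions~\ref{coord} and~\ref{test}, both $f_k$ and $\fa^{-1}V\cdot\nabla f_k$ have the form $be^{ik\cdot\chi}$ with $\|b\|_6\lesssim N^{2-\gamma}$. For such a function,
$$\|be^{ik\cdot\chi}\|_{1/2}\lesssim N^{5/2-\gamma},\qquad\|\Pi_{\le N/K_0}(be^{ik\cdot\chi})\|_{1/2}\lesssim N^{-5/2-\gamma}.$$
The second bound holds because the projection involves $O(N^2)$ Fourier coefficients, each of size $O(N^{-4-\gamma})$ by Lemma~\ref{phase}. Splitting $g$ at the frequency $N/K_0$, we obtain
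\begin{equation}\label{tested}
|(u,Lf_k)|\lesssim N^{-2-\gamma}\cN .
\end{equation}

\noindent\textsc{Step 2: The Fourier coefficients of $u\circ X$.} Put $v=m\overline{e^\varphi}\,(u\circ X)$, so that $\|v\|_0\lesssim\cN$ and $(u,Lf_k)=(v,e_k)+(v,r_ke_k)$. For a fixed $\eps>0$ and $j\ge2$, expanding $r$ in a Fourier series and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{conv}
|(v,re_k)|\lesssim\|r\|_j\Big(\max_{|k'-k|\le\eps N}|(v,e_{k'})|+N^{-j}\cN\Big).
\end{equation}
Fix an integer $i_0\ge3/\gamma$ and take $\eps=1/(2Ki_0)$. Let $a_i$ be the maximum of $|(v,e_k)|$ over all $k$ within $i\eps N$ of $\cA^+$. By \eqref{tested}, and by \eqref{conv} with $r=r_k$ and $j=2$,
$$a_i\lesssim N^{-2-\gamma}\cN+N^{-\gamma}a_{i+1}\qquad(1\le i\le i_0).$$
As $a_{i_0+1}\lesssim\cN$, we get $a_1\lesssim N^{-2-\gamma}\cN$. Now apply \eqref{conv} with $r=e^{-\varphi}/m$ and $j=3$. This gives
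\begin{equation}\label{coef}
|(u\circ X,e_k)|\lesssim N^{-2-\gamma}\cN
\end{equation}
for $k\in\cA^+$, and hence for $k\in\cA$, because $u$ is real.

\smallskip
\noindent\textsc{Step 3: Back to $\dot U$.} We have $\eta=\fa^{-1}(g_2-V\cdot\nabla u)$ and $\zeta=u+\fb\eta$. So each component of $\dot U$ has the form $bg_2+Tu$, where $b\in H^{10}$ and $T$ is a first order differential operator with $H^{10}$ coefficients.

Splitting $g_2$ at the frequency $N/K_0\le N/2$, we find
$$\|\Delta_N(bg_2)\|_0\lesssim\|\Pi_{>N/4}b\|_{L^\infty}N\cN+N^{1/2}N^{-9/2}\cN\lesssim N^{-4}\cN .$$
Next write $u=u'+u''$, where $u'\circ X$ is the part of $u\circ X$ with frequencies in $\cA$. Summing \eqref{coef} over these $O(N^2)$ frequencies gives $\|Tu'\|_0\lesssim\|u'\|_1\lesssim N^{-\gamma}\cN$. Finally, let $N\le|n|\le2N$. Then $T^*e^{in\cdot x}=b'e^{in\cdot x}$ with $\|b'\|_6\lesssim N$, and Lemma~\ref{phase} yields
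$$|(Tu'',e^{in\cdot x})|\lesssim N\sum_{k\notin\cA}\frac{|(u\circ X,e_k)|}{(|k|+N)^6}\lesssim N^{-4}\cN .$$
Therefore $\|\Delta_NTu''\|_0\lesssim N^{-3}\cN$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main} i)}

Suppose that $U\in H^s$ with $s\ge12$. For $N$ large, apply Proposition~\ref{linest} to $\dot U=\Pi_{>\lambda}U$, where $\lambda=N^{1-\gamma/(2s)}$. By Lemma~\ref{tail}, for every $n$,
$$\cN\lesssim\lambda^{-s}+N^{-1/2}\lambda^{1/2-s}+N^{9/2}\big(\lambda^{6-2s}+(\lambda/N)^n\big).$$
We have $N^{9/2}\le\lambda^6$ and $12-2s\le-s$. Taking $n$ large, we get $\cN\lesssim\lambda^{-s}=N^{-s+\gamma/2}$. Since $\Delta_N\dot U=\Delta_NU$,
$$\|\Delta_NU\|_0\lesssim N^{-s-\gamma/2}.$$
Summing over dyadic $N$ shows that $U\in H^{s+\gamma/4}$. The gain does not depend on $s$, so $U\in C^\infty$.\qed

\section{The small divisor condition}

\subsection{Proof of Theorem~\ref{main} ii)}

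Let $\eps=\|U\|_{12}$. All constants below depend only on the bound $M$ for $\eps+\mu+1/\mu$. For a function or number $f$ constructed above, let $f^\circ$ be its value for the wave $(\mu,0,0)$. Call $f$ \emph{balanced} if $f^\circ$ is constant, if $f-f^\circ=O(\eps)$ in the Sobolev space where $f$ was placed, and if
$$\av f-f^\circ=O(\eps^2).$$
We must show that the numbers $\nu,\kappa_0,\kappa_1$ are balanced. The following operations preserve this property.
\begin{itemize}
\item Taking a smooth function of $\mu$ and of balanced quantities. Indeed, the linear term in Taylor's formula has mean $O(\eps^2)$. Lemma~\ref{pos} keeps all arguments in compact subsets of the domains of the functions we use.
\item Applying a derivative, $D_j^{-1}$, $\av\cdot_1$ or $\av\cdot$.
\item Composing with one of our diffeomorphisms, provided it is within $O(\eps)$ of the linear map that it equals at rest. Indeed, $\nabla f=O(\eps)$ in $L^\infty$, so the mean changes by $O(\eps^2)$.
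\end{itemize}

The gradients $\nabla\sigma$ and $\nabla\psi$ have zero mean, so they are balanced. Hence so are $\fb,V,q,W$ and $\fa$. By \eqref{J}, $J=\ell+O(\eps)$ and $Y=(t_1,\ell t_2)+O(\eps)$. Moreover $\av J=\ell$ exactly, by comparing areas. So $J$ is balanced, and therefore $\Gamma$ and $\nu$ are too, with $\nu^\circ=\ell/\mu$.

It follows that $\theta=t+O(\eps)$ and $X=(\theta_1,\ell\theta_2)+O(\eps)$. By periodicity, $X'$ has the same mean as at rest. Thus $X'$, $A$ and $m$ are balanced. The quantities $\alpha,\beta,\kappa_0,\varphi$, the coefficients of $\cM_0,\cM_1,\cM_2$, and $c_1,c_2',E,\kappa_1$ are obtained successively from $A,m,\nu$ by the first two operations. They are all balanced, which proves ii).\qed

\begin{rema}
At rest, $\cM(\xi)1=(\ell^2\xi_1^2+\xi_2^2)^{1/2}-\nu\xi_1^2$. Hence $\kappa_0(\mu,0,0)=-\ell\mu/2$ and $\kappa_1(\mu,0,0)=-\ell\mu^3/8$.
\end{rema}

\subsection{Proof of Proposition~\ref{converse}}

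We may assume that $1\le\rho<3/2$. Let $k\in\xN^2$, with $k_1$ large and $|d_k|\le1$. Then $k$ is resonant, and \eqref{res} holds without any diophantine assumption. Let $f$ be the part of $(e^\varphi c^he_k)\circ\chi$ which is odd in $x_1$ and even in $x_2$.

The function $f\circ X$ is a sum of four terms. They oscillate at the frequencies $(\pm k_1,\pm k_2)$, and their amplitudes converge to reflections of $\pm e^\varphi/4$. So, as $k_1\to\infty$, $\|f\|_0$ stays bounded below while $\|f\|_{-1}\to0$. Since $L$ commutes with the reflections, the assumed estimate and \eqref{res} give
$$1\lesssim\|Lf\|_\rho\lesssim k_1^{2\rho}\big(|d_k|+k_1^{-3}\big).$$
As $2\rho<3$, it follows that $|d_k|\gtrsim k_1^{-2\rho}$ for $k_1$ large. Thus \eqref{dio} holds for every $\delta\in\,]2\rho-2,1[$.\qed

\end{document}
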